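\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Periodic star bodies]
{Generalized cosine transforms and periodic star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A30; Secondary 44A12, 52A40}
\keywords{Cosine transforms, $L_p$-intersection bodies, fixed points}

\begin{abstract}
The generalized cosine transform with kernel $|x\cdot u|^{-\alpha}$,
where $\alpha<1$ and $\alpha\ne0$, assigns to a star body in $\R^n$ its
$L_p$-intersection body, $p=-\alpha$. We prove that the periodic points
of this operator are exactly the centered ellipsoids, and that its
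fixed points are exactly the centered balls, for every such real
$\alpha$ and every $n\ge2$. This settles the fixed point problem of
Lutwak and Gardner for the whole family. The limiting case $\alpha=1$
is the theorem of Milman, Shabelman and Yehudayoff. No integrality
condition on $n/\alpha$ is needed. As a consequence, the iterates of a
symmetric convex body converge to the ball in the Banach--Mazur
distance.
\end{abstract}

\maketitle

\section{Introduction}

The Minkowski--Funk transform on the unit sphere belongs to an
analytic family $\{M^{1-\alpha}\}$ of generalized cosine transforms.
Rubin \cite{R} used this family to organize the known classes of
intersection bodies. His basic relation between two star bodies $K$
and $L$ in $\R^n$ is
\begin{equation}\label{rel}
\rho_L^{\alpha}=M^{1-\alpha}\rho_K^{\,n-\alpha},
\end{equation}
where $\rho$ denotes the radial function. For $\alpha=1$ it says, up
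to dilation, that $L$ is the intersection body of $K$. For $\alpha<1$
the transform is an absolutely convergent integral, and we define a
star body $I_\alpha K$ by
\begin{equation}\label{def}
\rho_{I_\alpha K}(u)^{\alpha}=\int_K|x\cdot u|^{-\alpha}\,dx,
\qquad \alpha<1,\quad\alpha\ne0 .
\end{equation}
These bodies are known as $L_p$-intersection bodies or dual
$L_p$-centroid bodies, $p=-\alpha$; see \cite{GG}, \cite{HL},
\cite{YY}. For $\alpha\le-1$ they are the polar centroid bodies of
Lutwak and Zhang \cite{LZ}.

Lutwak \cite[Problem 12.8]{Lu} and Gardner
\cite[Problems 8.6, 8.7]{G} asked which star bodies are reproduced by
the intersection body operator or by its square. Fish, Nazarov,
Ryabogin and Zvavitch \cite{FNRZ} answered this near the ball. Milman,
Shabelman and Yehudayoff \cite{MSY} proved that, for $n\ge3$, the only
such bodies are the centered balls and the centered ellipsoids,
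respectively. Their variational method has since been applied to
other operators; see \cite{DW}, \cite{LX} for compositions of $L_p$
projection and centroid operators with $p>1$, and \cite{Li} for
bi-dual intersection operators with integer indices.

For $0<\alpha<1$ there is an arithmetic obstacle. The volume of
$I_\alpha K$ is the integral over the sphere of the $q$-th power of
\eqref{def}, where $q=n/\alpha$. If $q$ is an integer, this power is a
multiple integral, to which rearrangement arguments of the kind used
in \cite{BLL} apply. The proof in \cite{MSY} starts from such a
formula with $q=n$. Likewise, the isoperimetric inequality of
Adamczak, Paouris, Pivovarov and Simanjuntak \cite{APPS} is proved for
$0<\alpha<1$ under the assumption that $n/\alpha$ is an integer.

In this paper we solve the fixed point problem for all the operators
\eqref{def}.

\begin{theorem}\label{main}
Let $n\ge2$, and let $\alpha<1$, $\alpha\ne0$, be real. For a star
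body $K$ in $\R^n$ the following are equivalent:

{\rm(a)} $I_\alpha^mK=TK$ for some $m\ge1$ and some $T\in GL(n)$;

{\rm(b)} $I_\alpha^2K$ is a dilate of $K$;

{\rm(c)} $K$ is an ellipsoid centered at the origin.

\noindent Moreover, $I_\alpha K$ is a dilate of $K$ if and only if $K$
is a ball centered at the origin.
\end{theorem}

No convexity, smoothness or closeness to a ball is assumed. The main
case is $0<\alpha<1$. For $\alpha\le-1$ the bodies $I_\alpha K$ are
convex and shadow systems are available, so in that range we claim
only the uniform treatment. The theorem does not cover the analytic
continuation of \eqref{rel} to $1<\alpha<n/2$; see the end of
Section~4.

Section 2 contains preliminaries. In Section 3 we write a real power
of a sum of ridge functions on $\R^n$ as an integral over
$\R^{2n}$ with a nonnegative determinantal density. This formula
takes the place of the multiple integral. It is an instance of the
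Duistermaat--Heckman formula \cite{DH}, or of the dimensional
reduction of Parisi and Sourlas \cite{PS} and Brydges and Imbrie
\cite{BI}. Two extra dimensions are also used to prove monotonicity of
volumes in \cite{BC}. A determinantal density of a similar kind
appears in the solution of the lower dimensional Busemann--Petty
problem by Lin, Liu and Xiong \cite{LLX}.

Section 4 contains the proof of Theorem \ref{main} and a corollary on
iterates. The plan of testing the equation against a sliding of
parallel chords is taken from \cite{MSY}. Unlike there, we allow the
chords to overlap as they move, so that the deformed object need not
be a star body, or even a set.

\section{Preliminaries}

\subsection{Harmonic analysis on the sphere}
We write $\sigma_{n-1}$ for the area of $\Sp$ and $d\theta$ for the
normalized measure on it. Throughout, $\alpha<1$, $\alpha\ne0$, and
$q=n/\alpha$. Thus either $q>n$ or $q<0$. Set
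\[
(C_\alpha f)(u)=\int_{\Sp}f(\theta)\,|\theta\cdot u|^{-\alpha}\,d\theta .
\]
If $\alpha$ is a negative even integer, $C_\alpha$ has finite rank
and takes values in polynomials. Otherwise it is a constant multiple
of $M^{1-\alpha}$. The latter annihilates spherical harmonics of odd
degree and multiplies those of even degree $j$ by
\begin{equation}\label{mult}
(-1)^{j/2}\,\frac{\Gamma((j+\alpha)/2)}{\Gamma((j+n-\alpha)/2)}
=O(j^{\alpha-n/2});
\end{equation}
see \cite[Section 3.1]{R}. In both cases $C_\alpha$ maps the Sobolev
space $H^s(\Sp)$ into $H^{s+\gamma}(\Sp)$, where
$\gamma=n/2-\alpha>0$.

We also use the standard composition theorem \cite[Section 5.3]{RS}:
if $f\in H^s(\Sp)$, $s\ge0$, takes its values in a compact subinterval
of $(0,\infty)$, then every real power of $f$ belongs to $H^s(\Sp)$.

\subsection{Star bodies}
A star body $K$ is a compact set, star-shaped about the origin, whose
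radial function is positive and continuous on $\Sp$. We extend
$\rho_K$ to be homogeneous of degree $-1$, put $\|x\|_K=1/\rho_K(x)$,
and denote volume by $|K|$. Polar coordinates and a change of
variables give
\begin{equation}\label{polar}
\rho_{I_\alpha K}^\alpha=\frac{\sigma_{n-1}}{n-\alpha}\,
C_\alpha\rho_K^{\,n-\alpha},\qquad
I_\alpha(TK)=|\det T|^{1/\alpha}\,T^{-t}I_\alpha K
\end{equation}
for $T\in GL(n)$. In particular, $I_\alpha K$ is an origin-symmetric
star body. The operator $I_\alpha$ is continuous in the radial metric,
that is, under uniform convergence of radial functions.

\begin{lemma}\label{smooth}
If $I_\alpha^2K$ is a dilate of $K$, then $\rho_K\in C^\infty(\Sp)$.
\end{lemma}

\begin{proof}
By \eqref{polar} and Section 2.1, $\rho_K\in H^s$ implies
$\rho_{I_\alpha K}\in H^{s+\gamma}$, and then
$\rho_K\in H^{s+2\gamma}$. Start with $s=0$ and iterate.
\end{proof}

By \eqref{polar}, the quantity
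\[
\Lambda(K)=|I_\alpha K|^{\alpha/n}\,|K|^{\alpha/n-1}
\]
is invariant under $GL(n)$. The next lemma is the usual class
reduction argument.

\begin{lemma}\label{mono}
We have $\Lambda(I_\alpha K)\ge\Lambda(K)$ if $\alpha>0$, and
$\Lambda(I_\alpha K)\le\Lambda(K)$ if $\alpha<0$. Equality holds if
and only if $I_\alpha^2K$ is a dilate of $K$.
\end{lemma}

\begin{proof}
Evaluate $\int_K\int_{I_\alpha K}|x\cdot u|^{-\alpha}\,du\,dx$ in both
orders. This gives
\[
\int_{\Sp}\rho_{I_\alpha K}^{\,n}\,d\theta
=\int_{\Sp}\rho_{I_\alpha^2K}^{\,\alpha}\,\rho_K^{\,n-\alpha}\,d\theta .
\]
For $\alpha>0$, H\"older's inequality yields
$|I_\alpha K|\le|I_\alpha^2K|^{\alpha/n}|K|^{1-\alpha/n}$. For
$\alpha<0$ the inequality is reversed. In both cases equality means
that $\rho_{I_\alpha^2K}/\rho_K$ is constant. The ratio of the right
side to the left side is $\Lambda(I_\alpha K)/\Lambda(K)$.
\end{proof}

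\section{A reduction formula}

\subsection{Definitions and the basic identity}
Let $(\Omega,\mu)$ be a finite measure space and let
$\omega\mapsto v_\omega\in\R^n$ be bounded and measurable. Let
$\psi_\omega$ be smooth nondecreasing functions on $[0,\infty)$,
measurable in $\omega$. We assume that $\psi_\omega(s)$ and each of
its derivatives are bounded uniformly in $\omega$ when $s$ is bounded.
Fix $\eps>0$. For a real $n\times3$ matrix $A$ with Hilbert--Schmidt
norm $|A|$, put
\begin{align}
\W(A)&=\int_\Omega\psi_\omega(|A^tv_\omega|^2)\,d\mu+\eps|A|^2,
\label{WA}\\
H(A)&=\int_\Omega\psi_\omega'(|A^tv_\omega|^2)\,
v_\omega\otimes v_\omega\,d\mu+\eps\,\mathrm{Id}.\label{HA}
\end{align}
The $n\times n$ matrix $H(A)$ is positive definite. Both $\W$ and $H$
are unchanged when $A$ is replaced by $AU$, $U\in O(3)$. Writing
$A=(z,b,c)$ by columns, we set
\[
W(z)=\W(z,0,0)=\int_\Omega\psi_\omega\big((v_\omega\cdot z)^2\big)\,d\mu
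+\eps|z|^2 .
\]
Finally, for a Borel function $\phi\ge0$ on $\R$, let
\begin{equation}\label{Phi}
\Phi(s)=\frac1{(n-1)!}\int_0^\infty\phi(s+\tau)\,\tau^{n-1}\,d\tau .
\end{equation}

\begin{lemma}\label{red}
For every $z\in\R^n$,
\begin{equation}\label{redf}
\Phi(W(z))=\pi^{-n}\int_{\R^n}\int_{\R^n}
\phi(\W(z,b,c))\,\det H(z,b,c)\,db\,dc .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$ and put $h(b,c)=\W(z,b,c)-W(z)$. Then
$h\ge\eps(|b|^2+|c|^2)$. Let $\nu$ be the image of the measure
$\det H\,db\,dc$ under $h$. It has no atom at $0$, and it suffices to
prove that
\begin{equation}\label{nu}
d\nu(s)=\frac{\pi^n}{(n-1)!}\,s^{n-1}\,ds\qquad\text{on }(0,\infty).
\end{equation}

We absorb the terms with $\eps$ into the integrals by adding to
$\Omega$ one unit atom for each coordinate vector $v=e_j$, with
$\psi(s)=\eps s$. Suppressing $\omega$, write
\[
B=v\cdot b,\quad C=v\cdot c,\quad P=B^2+C^2,\quad
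g(P)=\psi((v\cdot z)^2+P)-\psi((v\cdot z)^2).
\]
Then $h=\int_\Omega g(P)\,d\mu$, and $g(P)/P$ is smooth for $P\ge0$.
Consider the smooth forms on $\R^{2n}$
\[
\lambda=\frac12\int_\Omega\frac{g(P)}{P}\,(B\,dC-C\,dB)\,d\mu,\qquad
\varpi=d\lambda=\int_\Omega g'(P)\,dB\wedge dC\,d\mu .
\]
Since $\varpi=\sum_{j,k}H_{jk}\,db_j\wedge dc_k$, we have
\[
\varpi^n=n!\,\det H\;db_1\wedge dc_1\wedge\dots\wedge db_n\wedge dc_n .
\]
The rotation field $V=\sum_j(b_j\partial_{c_j}-c_j\partial_{b_j})$
satisfies $VB=-C$ and $VC=B$. Hence $\lambda(V)=h/2$ and
$\iota_V\varpi=-dh/2$. The form $\lambda\wedge\varpi^n$ vanishes,
because its degree exceeds $2n$. Contracting it with $V$ gives
\[
h\,\varpi^n=n\,dh\wedge\lambda\wedge\varpi^{n-1}.
\]
If $\chi\in C_c^\infty(0,\infty)$, then $\chi(h)$ has compact support,
and by Stokes' theorem
\[
0=\int_{\R^{2n}}d\big(\chi(h)\,\lambda\wedge\varpi^{n-1}\big)
=\int_{\R^{2n}}\Big(\chi(h)+\frac hn\,\chi'(h)\Big)\varpi^n .
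\]
Equivalently, $\int(s^n\chi)'\,s^{1-n}\,d\nu=0$ for all such $\chi$.
Therefore $\nu$ is a constant multiple of $s^{n-1}ds$.

To find the constant, let $H_0=H(z,0,0)$. Near the origin,
\[
h=b^tH_0b+c^tH_0c+O\big((|b|^2+|c|^2)^2\big).
\]
Thus $\nu((0,s))\sim\pi^ns^n/n!$ as $s\to0$, which proves \eqref{nu}.
\end{proof}

\subsection{Integrals over parallel hyperplanes}
On the right side of \eqref{redf}, the variable $z$ is one of three
interchangeable columns. This has the following consequence.

\begin{theorem}\label{hyp}
Let $J(t)=\int_{\R^{n-1}}\Phi(W(u',t))\,du'$. Then, for $0\le t\le1$,
\begin{equation}\label{hypf}
J(t)=J(1)+2\pi\int_t^1D(r)\,r\,dr ,
\end{equation}
where
\[
D(r)=\pi^{-n}\int_{\R^{(n-1)\times3}}\phi(\W(A))\,\det H(A)\,dA' .
\]
Here $A'$ consists of the first $n-1$ rows of $A$, and the last row of
$A$ is any fixed vector of length $r$. Infinite values are allowed.
\end{theorem}

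\begin{proof}
The substitution $A\mapsto AU$, $U\in O(3)$, preserves $dA'$, so $D$
is well defined. Integrate \eqref{redf} over $z=(u',t)$,
$u'\in\R^{n-1}$. The last row of $A$ is $(t,b_n,c_n)$, and Tonelli's
theorem gives
\[
J(t)=\int_{\R^2}D\Big(\sqrt{t^2+b_n^2+c_n^2}\,\Big)\,db_n\,dc_n
=2\pi\int_t^\infty D(r)\,r\,dr .\qedhere
\]
\end{proof}

We shall apply this with
\begin{equation}\label{phi}
\phi(s)=
\begin{cases}
|q(q-1)\cdots(q-n+1)|\;|s|^{q-n}&\text{if }\alpha s<0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By the beta integral, $\Phi(s)=|s|^q$ whenever $\alpha s<0$. If
$\alpha>0$, then also $\Phi(s)=0$ for $s\ge0$.

\section{Periodic star bodies}

\subsection{Sliding chords}
Let $K$ be a star body with $\rho_K\in C^\infty(\Sp)$, contained in
the centered ball of radius $R$. Write $x=(x',x_n)$. Apply Sard's
theorem to the projection $x\mapsto x'$ of $\partial K$. For almost
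every $x'$, the vertical line over $x'$ meets $\partial K$
transversally, and so meets $K$ in finitely many disjoint segments.
We call these segments \emph{chords}.

Let $\Omega$ be the set of all chords. Let $\mu$ be the measure that
counts the chords over $x'$ and then integrates in $dx'$. A chord has
a midpoint $v=(x',m)$, a half-length $w>0$, and endpoints
$x^\pm=(x',m\pm w)\in\partial K$. We have $|v|\le R$, $w\le R$ and
$\int_\Omega2w\,d\mu=|K|$. Since projection does not increase the
surface area $dS$,
\begin{equation}\label{area}
\int_\Omega\big(f(x^+)+f(x^-)\big)\,d\mu\le\int_{\partial K}f\,dS
\qquad\text{for }f\ge0 .
\end{equation}
In particular, $\mu$ is finite.

For $0\le t\le1$, move each chord vertically so that its midpoint
becomes $(x',tm)$. We count overlaps with multiplicity and define, for
$f\ge0$,
\[
F_t(f)=\int_\Omega\int_{-w}^wf(x',tm+y)\,dy\,d\mu .
\]
Thus $F_1(f)=\int_Kf\,dx$. Let $G_t(u)$ be the value of $F_t$ on the
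function $x\mapsto|x\cdot u|^{-\alpha}$. Then
$G_1=\rho_{I_\alpha K}^\alpha$. The function $G_t^q$ is even and
homogeneous of degree $-n$, so central projection gives
\begin{equation}\label{J}
\mathcal J(t):=\int_{\R^{n-1}}G_t(u',1)^q\,du'
=\frac{\sigma_{n-1}}2\int_{\Sp}G_t^q\,d\theta .
\end{equation}
The number $\mathcal J(1)=\frac n2|I_\alpha K|$ is finite.

\begin{lemma}\label{lower}
Suppose that no hyperplane through the origin contains the midpoints
of $\mu$-almost all chords. Then there is $c>0$ such that
\[
\mathcal J(t)\ge\mathcal J(1)+c\,(1-t),\qquad 0\le t\le1 .
\]
\end{lemma}

\begin{proof}
For $0<\eps\le1$, define
\[
k_w(r)=\int_{-w}^w\big((r+y)^2+\eps\big)^{-\alpha/2}\,dy,\qquad
\psi_w(r^2)=-(\operatorname{sgn}\alpha)\,k_w(r).
\]
The function $k_w(r)$ is analytic in $(r,w)$ and even in $r$. Hence
$\psi_w(s)$ is smooth in $(s,w)$ for $s\ge0$. Differentiation gives
\begin{equation}\label{psi}
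\psi_w'(r^2)=\frac{|\alpha|}{4r}\int_{(r-w)^2}^{(r+w)^2}
(\zeta+\eps)^{-\alpha/2-1}\,d\zeta>0,\qquad r>0 .
\end{equation}
So Section 3 applies to $v$ and $\psi_w$, with $\phi$ given by
\eqref{phi}. We attach the index $\eps$ to the resulting objects.

As $\eps\downarrow0$, the function
\[
W_\eps(u',t)=-(\operatorname{sgn}\alpha)\int_\Omega
k_w(x'\cdot u'+tm)\,d\mu+\eps(|u'|^2+t^2)
\]
decreases to $-(\operatorname{sgn}\alpha)\,G_t(u',1)$. Thus
$\Phi(W_\eps(u',t))$ increases to $G_t(u',1)^q$, and
$J_\eps(t)\to\mathcal J(t)$ by monotone convergence. In view of
\eqref{hypf}, it remains to bound $D_\eps(r)$ from below for
$0\le r\le1$, uniformly for small $\eps$.

We keep only the part $|A'|\le1$ of the integral defining $D_\eps$.
There $|A|\le2$ and $|A^tv|\le2R$. Put $N=9R^2+1$ and
$c_1=N^{-\alpha/2}|K|$. If $\alpha>0$, then
$-\W_\eps(A)\ge c_1-4\eps$ and $q-n>0$. If $\alpha<0$, then
$0<\W_\eps(A)\le c_1+4$ and $q-n<0$. In both cases
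$\phi(\W_\eps(A))\ge c_2>0$ for small $\eps$, with $c_2$ independent
of $A$ and $\eps$.

Next let $r\le2R$, and restrict the integral in \eqref{psi} to
$[r^2+w^2,(r+w)^2]$. This interval has length $2rw$, and on it
$w^2\le\zeta+\eps\le N$. Hence
\[
\psi_w'(r^2)\ge\beta(w):=\frac{|\alpha|\,w}{2}\,
\min\big\{w^{-\alpha-2},\,N^{-\alpha/2-1}\big\}>0 .
\]
By \eqref{HA}, the matrix $H_\eps(A)$ dominates
\[
\Sigma=\int_\Omega\beta(w)\,v\otimes v\,d\mu .
\]
This matrix does not depend on $A$ or $\eps$, and it is positive
definite by the hypothesis. Therefore $\det H_\eps(A)\ge\det\Sigma>0$,
and the required lower bound for $D_\eps$ follows.
\end{proof}

\begin{lemma}\label{upper}
If $I_\alpha^2K$ is a dilate of $K$, then
$\mathcal J(t)-\mathcal J(1)=O((1-t)^2)$ as $t\uparrow1$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{slide}
F_t(f)-F_1(f)=\int_\Omega\int_0^{(t-1)m}
\big(f(x^++se_n)-f(x^-+se_n)\big)\,ds\,d\mu ,
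\end{equation}
which holds chord by chord.

STEP 1. We claim that, for $t$ close to $1$,
\begin{equation}\label{unif}
\sup_{u\in\Sp}|G_t(u)-G_1(u)|\le C\,(1-t).
\end{equation}
By \eqref{slide} and \eqref{area},
\[
|G_t(u)-G_1(u)|\le\int_{|s|\le R(1-t)}\int_{\partial K}
|x\cdot u+su_n|^{-\alpha}\,dS\,ds .
\]
So it suffices to bound $\int_{\partial K}|x\cdot u+a|^{-\alpha}\,dS$
uniformly for $u\in\Sp$ and small $|a|$. For $\alpha<0$ this is clear.

Let $0<\alpha<1$. Write $x=\rho_K(\theta)\theta$, where
$\theta=\eta\cos\vartheta+u\sin\vartheta$, $|\vartheta|\le\pi/2$, and
$\eta$ is a unit vector orthogonal to $u$. Then $dS\le C\,d\theta$ and
$x\cdot u=\rho_K(\theta)\sin\vartheta$. There is $\vartheta_0>0$,
independent of $u$ and $\eta$, such that the derivative of $x\cdot u$
in $\vartheta$ is at least $\frac12\min\rho_K$ for
$|\vartheta|\le\vartheta_0$. The contribution of this range is bounded
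because $\alpha<1$. For the other $\vartheta$ we have
$|x\cdot u|\ge\sin\vartheta_0\min\rho_K$, so the integrand is bounded
when $|a|$ is small. This proves \eqref{unif}.

STEP 2. The function $G_1$ is positive and continuous on $\Sp$. By
\eqref{J}, \eqref{unif} and Taylor's formula,
\[
\mathcal J(t)-\mathcal J(1)=\frac{q\,\sigma_{n-1}}2
\int_{\Sp}G_1^{q-1}(G_t-G_1)\,d\theta+O((1-t)^2).
\]
Now $G_1^{q-1}=\rho_{I_\alpha K}^{\,n-\alpha}$. By \eqref{polar} and
the hypothesis, there is a constant $\kappa>0$ such that
\[
\int_{\Sp}G_1^{q-1}(\theta)\,|x\cdot\theta|^{-\alpha}\,d\theta
=\kappa f(x),\qquad f(x)=\|x\|_K^{-\alpha}.
\]
Tonelli's theorem therefore gives
\[
\int_{\Sp}G_1^{q-1}(G_t-G_1)\,d\theta=\kappa\,\big(F_t(f)-F_1(f)\big).
\]
The function $f$ is Lipschitz near $\partial K$, and
$f(x^+)=f(x^-)=1$. Hence the integrand in \eqref{slide} is $O(|s|)$,
uniformly on $\Omega$. Since $\mu$ is finite and $|m|\le R$, we obtain
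$F_t(f)-F_1(f)=O((1-t)^2)$.
\end{proof}

\subsection{Classification of periodic bodies}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $I_\alpha$ maps centered balls to centered balls. By
\eqref{polar}, it maps a centered ellipsoid to a dilate of its polar.
So (c) implies (b), and (b) clearly implies (a).

If (a) holds, then $\Lambda(I_\alpha^mK)=\Lambda(K)$. By Lemma
\ref{mono}, the sequence $\Lambda(I_\alpha^jK)$ is monotone. Hence
$\Lambda(I_\alpha K)=\Lambda(K)$, and (b) follows from the same lemma.

Assume (b). By Lemma \ref{smooth}, $\rho_K$ is smooth. Lemmas
\ref{lower} and \ref{upper} together show that there is $\xi\ne0$ with
$v\cdot\xi=0$ for $\mu$-almost all chords. Here $\xi_n\ne0$, because
the points $x'$ fill a set of positive measure. Thus $m=a\cdot x'$
almost everywhere, for some $a\in\R^{n-1}$. The linear involution
\[
S(x',x_n)=(x',\,2a\cdot x'-x_n)
\]
maps almost every chord onto itself, so $SK$ and $K$ differ by a null
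set. Both sets are the closures of their interiors, and hence $SK=K$.
Note that $S$ fixes a hyperplane pointwise and that $Se_n=-e_n$.

Condition (b) is invariant under rotations. So for every $e\in\Sp$
there is a linear involution $S_e$ that preserves $K$, fixes a
hyperplane pointwise, and sends $e$ to $-e$. The group of linear maps
preserving $K$ is compact, and therefore preserves some inner product
on $\R^n$. For this inner product, $S_e$ must be the orthogonal
reflection along $e$. These reflections generate the whole orthogonal
group. Hence $K$ is a centered ball for this inner product, which is
(c).

Finally, let $I_\alpha K$ be a dilate of $K$. Then $K$ is a centered
ellipsoid that is a dilate of its polar, and so it is a ball. The
converse was noted above.
\end{proof}

For a star body $K$, let
$d(K)=\inf_{T\in GL(n)}\max\rho_{TK}/\min\rho_{TK}$, the extrema being
taken over $\Sp$. This is the Banach--Mazur distance from $K$ to the
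ball.

\begin{corollary}\label{iter}
Suppose that either $0<\alpha<1$ and $K$ is an origin-symmetric convex
body, or $\alpha<0$ and $K$ is an arbitrary star body. Then
$d(I_\alpha^jK)\to1$ as $j\to\infty$.
\end{corollary}

\begin{proof}
Let $K_j=I_\alpha^jK$, $j\ge1$. We first find $T_j\in GL(n)$ such that
the bodies $T_jK_j$ form a relatively compact family of star bodies in
the radial metric.

For $0<\alpha<1$, Berck's theorem \cite{Be} states that $I_\alpha$
maps origin-symmetric convex bodies to convex bodies. For
$\alpha\le-1$, the bodies $K_j$ are convex by Minkowski's inequality.
In these two cases we put $K_j$ in John position.

If $p=-\alpha\in(0,1)$, then $\|\cdot\|_{K_j}^p$ is subadditive by
\eqref{def}. Carath\'eodory's theorem gives
$\operatorname{conv}K_j\subset(n+1)^{1/p-1}K_j$. We put
$\operatorname{conv}K_j$ in John position. The functions
$\|\cdot\|_{T_jK_j}^p$ on $\Sp$ are then uniformly bounded away from
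$0$ and $\infty$. By subadditivity they are also equicontinuous.

Let $L$ be a limit point of $T_jK_j$. The functional $\Lambda$ is
continuous and $GL(n)$-invariant, and $\Lambda(K_j)$ is monotone.
Hence, by \eqref{polar}, $\Lambda(L)$ and $\Lambda(I_\alpha L)$ both
equal $\lim_j\Lambda(K_j)$. By Lemma \ref{mono} and Theorem
\ref{main}, $L$ is a centered ellipsoid. Since this holds for every
limit point, $d(K_j)\to1$.
\end{proof}

We close with three comments.

1. By \eqref{polar}, Theorem \ref{main} says that the positive
continuous solutions of the nonlinear integral equation
\[
f=c\,C_\alpha\big(f^{(n-\alpha)/\alpha}\big),\qquad c>0,
\]
on $\Sp$ are constants.

2. For $0<\alpha<n$, the Fourier transform of $\|x\|_K^{-n+\alpha}$ is
a positive multiple of the extension of
$M^{1-\alpha}\rho_K^{\,n-\alpha}$ that is homogeneous of degree
$-\alpha$; see \cite[Section 4.1]{R}. Consider the equation
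\begin{equation}\label{four}
\big(\|x\|_K^{-n+\alpha}\big)^{\wedge}=c\,\|x\|_K^{-\alpha},\qquad c>0,
\end{equation}
for an origin-symmetric star body $K$. By Fourier inversion, it is
unchanged when $\alpha$ is replaced by $n-\alpha$, apart from the
value of $c$. Theorem \ref{main} shows that \eqref{four} forces $K$ to
be a ball whenever $0<\min(\alpha,n-\alpha)<1$. For
$\min(\alpha,n-\alpha)=1$ and $n\ge3$, this is the result of
\cite{MSY}.

3. Some restriction on $\alpha$ is necessary. For $\alpha=n/2$ the
multiplier \eqref{mult} equals $(-1)^{j/2}$. Hence
$\rho_K^{n/2}=1+Y$ solves \eqref{four} for every small spherical
harmonic $Y$ of degree $4$.

\medskip
\noindent{\bf Problem.} Does \eqref{four} characterize balls for all
$1<\alpha<n/2$? For an integer $\alpha=k$, this asks which bodies are
dilates of their own $k$-intersection bodies in the sense of Koldobsky
\cite{K}. Our argument does not reach this range. After analytic
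continuation in $\alpha$, the unregularized profiles $\psi_w$ are no
longer monotone, and the positivity of $H$ is lost.

\end{document}
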